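\documentclass[11pt,reqno]{amsart}

\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Pcal}{\mathcal P}

\title{A short proof of the coprime matching criterion for divisor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n$ be a positive integer with $N$ positive divisors, and write
$\nu_p(n)$ for the exponent of a prime $p$ in $n$.  Alekseyev and Beyer
de Ryke proved that the divisors of $n$ can be paired coprimely with
the terms of an arithmetic progression of length $N$ exactly when no
prime $p\mid n$ divides more than $N/(\nu_p(n)+1)$ of the terms.  We
prove this in about a page.  An induction that removes the last block
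of the progression disposes of every prime $p$ that divides the common
difference or satisfies $p^p\mid n$.  When no such prime is left, a
failure of Hall's condition would give a polynomial with more roots
than its degree.
\end{abstract}

\maketitle

\section{Introduction}

A bijection between two finite sets of integers is a \emph{coprime
matching} if it sends each element to an integer coprime to it.  We
write $D(n)$ for the set of positive divisors of an integer $n\ge1$,
$\tau(n)$ for their number, and $\nu_p(n)$ for the exponent of $p$ in
$n$.  The letters $p$ and $q$ always denote primes, and $\mu$ is the
M\"obius function.  As in \cite{McNewPomerance}, an \emph{$M$-number}
is a positive integer $n$ with $\nu_p(n)<p$ for all $p$.

The exponent of $p$ takes each of its $\nu_p(n)+1$ values equally often
on $D(n)$.  So only $\tau(n)/(\nu_p(n)+1)$ divisors are available as
partners for multiples of $p$.  Alekseyev and Beyer de Ryke
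\cite[Theorem~1.1]{ABR} showed that nothing else can prevent a coprime
matching with an arithmetic progression.  The purpose of this note is
to give a simpler proof of their theorem.

\begin{theorem}[Alekseyev and Beyer de Ryke]\label{thm:main}
Let $n\ge1$, $b\ge1$ and $a$ be integers, and put $N:=\tau(n)$ and
\[
 \Pcal:=\{a,\ a+b,\ \ldots,\ a+(N-1)b\}.
\]
Write $c_p(\Pcal)$ for the number of multiples of $p$ in $\Pcal$.
There is a coprime matching between $D(n)$ and $\Pcal$ if and only if
\begin{equation}\label{eq:criterion}
 c_p(\Pcal)\le\frac{|\Pcal|}{\nu_p(n)+1}
 \qquad\text{for all }p\mid n.
\end{equation}
\end{theorem}

We have just seen that \eqref{eq:criterion} is necessary.  For
sufficiency, the only result we quote is Hall's marriage theorem
\cite{Hall}, in the following form.  For $X\subseteq\Pcal$, put
\[
 \Gamma(X):=\{d\in D(n):\gcd(x,d)=1\text{ for some }x\in X\}.
\]
If $|\Gamma(X)|\ge|X|$ for every $X\subseteq\Pcal$, then a coprime
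matching exists.

The proof is an induction on $n$.  If $n$ is an $M$-number coprime to
$b$, we verify Hall's condition by counting the roots of a polynomial.
Otherwise some $p\mid n$ divides $b$ or has $\nu_p(n)\ge p$.  Then
\eqref{eq:criterion} forces the last $N/(\nu_p(n)+1)$ terms to be
coprime to $p$, and we reserve them for the multiples of $p^{\nu_p(n)}$
in $D(n)$.  The key observation is that both pieces of the progression
inherit \eqref{eq:criterion}.

The proof in \cite{ABR}, which is the only earlier one we know, first
reduces to $\gcd(a,b)=1$.  It uses a Vandermonde determinant whose
nodes combine roots of unity, for primes not dividing $b$, with real
factors, for primes dividing $b$.  It then shows that at most one prime
$p\nmid b$ has $p^p\mid n$, and for that prime it partitions $\Pcal$
into $\nu_p(n)+1$ progressions of three kinds.  Our induction step
replaces the reduction, the real factors, the uniqueness argument and
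the partition.  The algebra is then needed only in its easiest case,
where one M\"obius sum does the work of the matrix factorization in
\cite{ABR}.

The roots of unity in that case are taken from \cite{ABR}, and our root
count is a dual form of the Vandermonde argument there; see
Remark~\ref{rem:determinant}.  The device has an earlier history in
covering systems.  Sun \cite{Sun} (see also
\cite[Theorem~1.2]{SunSurvey}) used it to strengthen the theorem of
Crittenden and Vanden Eynden \cite{CVE} that $k$ residue classes
covering $2^k$ consecutive integers cover $\mathbb Z$.  A short proof
of that theorem also appears in \cite{BBMST}.

The classical result on coprime matchings is due to Pomerance and
Selfridge \cite{PomeranceSelfridge}.  Confirming a conjecture of
Newman, they matched $\{1,\ldots,N\}$ with any $N$ consecutive
integers, and Robertson and Small \cite{RobertsonSmall} extended their
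work to progressions.  Divisor sets entered the subject through a 2022
MathOverflow question of Recam\'an, taken up by McNew and Pomerance
\cite{McNewPomerance}.  An integer $n$ is \emph{matchable} if $D(n)$
has a coprime matching with $\{1,\ldots,\tau(n)\}$.  It is
\emph{strongly matchable} if $D(n)$ has one with every $\Pcal$ as above
with $\gcd(a,b)=1$.  McNew and Pomerance showed that all squarefree
numbers are matchable, and that the nonmatchable $M$-numbers have
density zero.  They conjectured the first of the following two
statements, both of which were first proved in \cite{ABR}.

\begin{corollary}\label{cor:strong}
The strongly matchable integers are exactly the $M$-numbers.
\end{corollary}

\begin{corollary}\label{cor:matchable}
An integer $n\ge1$ is matchable exactly when
$\lfloor\tau(n)/p\rfloor\le\tau(n)/(\nu_p(n)+1)$ for all $p\mid n$.
\end{corollary}

Section~\ref{sec:roots} contains the root count, and
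Section~\ref{sec:induction} completes the proof of
Theorem~\ref{thm:main}.  Section~\ref{sec:consequences} deduces the two
corollaries.  We do not revisit the asymptotic count of matchable
non-$M$-numbers in \cite{ABR}.

\section{A coprime matching from a root count}
\label{sec:roots}

We start with the case in which the induction ends.

\begin{lemma}\label{lem:roots}
In the notation of Theorem~\ref{thm:main}, suppose that $n$ is an
$M$-number and $\gcd(b,n)=1$.  Then there is a coprime matching between
$D(n)$ and $\Pcal$.
\end{lemma}

\begin{proof}
Let $z$ be the completely multiplicative function with
$z(p):=\exp(2\pi i/p)$.  Since $z(p)^x=1$ when $p\mid x$, we have
\begin{equation}\label{eq:mobius}
 \sum_{k\mid d}\mu(k)\,z(d/k)^x
 =z(d)^x\prod_{p\mid d}\bigl(1-z(p)^{-x}\bigr)=0
 \qquad\text{whenever }\gcd(x,d)>1.
\end{equation}
The $N$ numbers $z(d)^b$ with $d\mid n$ are distinct.  Indeed,
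$z(d)^b=z(d')^b$ means that
$\sum_{p\mid n}b\bigl(\nu_p(d)-\nu_p(d')\bigr)/p$ is an integer.  The
denominators are distinct primes, so each summand is an integer.  As
$p\nmid b$ and $|\nu_p(d)-\nu_p(d')|<p$, this gives $d=d'$.

Suppose that $|\Gamma(X)|<|X|$ for some $X\subseteq\Pcal$.  Solving
$|\Gamma(X)|$ homogeneous linear equations in $|X|$ unknowns, we find
complex numbers $u_x$, not all zero, such that
\[
 F(w):=\sum_{x\in X}u_xw^x
\]
vanishes at $z(d)$ for every $d\in\Gamma(X)$.  Now $F(w)=w^aG(w^b)$,
where $G$ is a nonzero polynomial of degree less than $N$.  So $F$
cannot vanish at $z(d)$ for all $d\mid n$.  Let $d$ be the least
divisor of $n$ with $F(z(d))\ne0$.  Then $d\notin\Gamma(X)$, so
\eqref{eq:mobius} applies to every $x\in X$.  Using first the
minimality of $d$ and then \eqref{eq:mobius}, we obtain
\[
 F(z(d))=\sum_{k\mid d}\mu(k)\,F\bigl(z(d/k)\bigr)
 =\sum_{x\in X}u_x\sum_{k\mid d}\mu(k)\,z(d/k)^x=0,
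\]
a contradiction.  Hall's theorem now gives the matching.
\end{proof}

\begin{remark}\label{rem:determinant}
The numbers $z(d)^b$ are the Vandermonde nodes of
\cite[Lemma~2.1]{ABR} in the case $\gcd(b,n)=1$.  One can avoid Hall's
theorem by concluding as in that paper.  Up to scaling its columns,
$\bigl(z(d)^x\bigr)_{x\in\Pcal,\,d\mid n}$ is the Vandermonde matrix on
these nodes.  Replacing its entries by the M\"obius sums in
\eqref{eq:mobius} is a unitriangular change of columns, so the
determinant stays nonzero.  Any nonzero term in the expansion of the
new determinant is a coprime matching.
\end{remark}

\section{Matchings with arbitrary progressions}
\label{sec:induction}

The following lemma lets us pass \eqref{eq:criterion} from a
progression to its pieces.

\begin{lemma}\label{lem:blocks}
Cut an arithmetic progression of length $rh$ into $r$ blocks of $h$
consecutive terms.  If it contains at most $r$ multiples of $q$, then
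each block contains at most one.
\end{lemma}

\begin{proof}
Suppose that a block contains two multiples of $q$, lying $j<h$ places
apart.  Starting from these, every $j$th term in both directions is a
multiple of $q$.  Hence each of the other blocks contains one, and
there are at least $r+1$ in all.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Necessity was shown in the introduction.  Assume \eqref{eq:criterion}
and use induction on $n$.  If Lemma~\ref{lem:roots} applies, as it does
for $n=1$, we are done.  Otherwise we can write $n=p^em$ with $e\ge1$
and $p\nmid m$, where $p\mid b$ or $e\ge p$.  In either case there is
an integer $s$ with $1\le s\le e$ and $p\mid sb$, namely $s=1$ or
$s=p$.

Put $T:=\tau(m)$, so that $N=(e+1)T$ and $c_p(\Pcal)\le T$.  Consider
the partitions
\[
 D(n)=D(n/p)\ \sqcup\ \{p^ed:d\mid m\},
 \qquad
 \Pcal=\Pcal'\sqcup\Pcal'',
\]
where $\Pcal'$ consists of the first $eT=\tau(n/p)$ terms and $\Pcal''$
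of the last $T$ terms.  No $x\in\Pcal''$ is divisible by $p$.  For at
least $eT\ge sT$ terms precede $x$, so otherwise
$x,\ x-sb,\ \ldots,\ x-Tsb$ would be $T+1$ multiples of $p$ in $\Pcal$.

Next, the pairs $(n/p,\Pcal')$ and $(m,\Pcal'')$ both satisfy
\eqref{eq:criterion}.  The only condition at $p$ is
$c_p(\Pcal')\le eT/e=T$, which holds.  For $q\mid m$, the number
$h:=\nu_q(n)+1$ divides $T$.  So when $\Pcal$ is cut into $N/h$ blocks
of $h$ terms, both $\Pcal'$ and $\Pcal''$ are unions of blocks.  By
\eqref{eq:criterion} and Lemma~\ref{lem:blocks}, each block contains at
most one multiple of $q$.  Hence $c_q(\Pcal')\le|\Pcal'|/h$ and
$c_q(\Pcal'')\le|\Pcal''|/h$, as required.

By induction there are coprime matchings of $D(n/p)$ with $\Pcal'$ and
of $D(m)$ with $\Pcal''$.  In the second, replace each divisor $d$ by
$p^ed$.  The pairs remain coprime because $p$ divides no term of
$\Pcal''$.  The union of the two matchings is a coprime matching of
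$D(n)$ with $\Pcal$.
\end{proof}

For example, take $n=54$ and $\Pcal=\{1,\ldots,8\}$.  The induction
step at $p=3$ pairs $7$ with $54$ and $8$ with $27$, and
Lemma~\ref{lem:roots} matches $\{1,\ldots,6\}$ with $D(18)$.

\section{Consequences for matchable integers}
\label{sec:consequences}

Both corollaries follow by estimating $c_p(\Pcal)$.

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
Let $n$ be an $M$-number, let $\gcd(a,b)=1$, and let $p\mid n$.  If
$p\mid b$, then $c_p(\Pcal)=0$.  If $p\nmid b$, then
\[
 c_p(\Pcal)\le\left\lceil\frac Np\right\rceil\le\frac{N}{\nu_p(n)+1},
\]
because the right side is an integer and is at least $N/p$.  By
Theorem~\ref{thm:main}, $n$ is strongly matchable.

The converse is \cite[Proposition~4]{McNewPomerance}.  To see it,
suppose that $\nu_p(n)\ge p$ and take $a=p$, $b=1$.  Then
$c_p(\Pcal)\ge N/p>N/(\nu_p(n)+1)$, so \eqref{eq:criterion} fails.
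\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:matchable}]
Take $a=b=1$ in Theorem~\ref{thm:main}, so that
$c_p(\Pcal)=\lfloor N/p\rfloor$.
\end{proof}

\section*{AI Declaration}
This note, including its proofs, was written by an AI system (Claude,
Anthropic).

\end{document}
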